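# Newtonian swarms on hyperbolic and Euclidean space: classification of equilibria and global attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the aggregation equation on $\mathbb H^n$ and $\mathbb R^n$ with Newtonian repulsion and an attraction whose Laplacian is nonincreasing. Fetecau and Park proved that an equilibrium whose support is a geodesic ball is radially decreasing. We remove the assumption on the shape of the support: every bounded, compactly supported equilibrium is radially decreasing on a ball, and it is unique up to isometry. We give a sharp existence criterion and show that this equilibrium is the unique global energy minimizer. For attraction with constant Laplacian on $\mathbb H^n$, we prove the Fetecau–Zhang global attractor conjecture, with an exponential rate.

## 1. Introduction

Let $M=\mathbb H^n$ or $\mathbb R^n$, $n\ge2$. Write $\sigma(r)=|\partial B_r|$ and $k*\mu(x)=\int k(d(x,y))\,d\mu(y)$. Let $G$ be the Newtonian kernel, so that $G'=-1/\sigma$. For $K=G+A$, consider

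$$\partial_t\rho=\operatorname{div}(\rho\,\nabla K*\rho),\qquad E[\mu]=\tfrac12\int K*\mu\,d\mu. \tag{1}$$

Throughout, the radial function $F=\Delta A$ satisfies the following hypothesis.

**(H)** $F:(0,\infty)\to[0,\infty)$ is nonincreasing, $m(r):=\int_0^rF\sigma<\infty$, and $A'=m/\sigma$.

Thus $K'=(m-1)/\sigma$. For nonincreasing $F$, the condition $F\ge0$ says exactly that $A$ is attractive, that is, $A'\geq 0$. The function $F$ may be singular, discontinuous or compactly supported. Two main examples are:

- $F\equiv\beta>0$ on $\mathbb H^n$, where $\beta=1$ gives the potential $A_c$ of [FP];
- $A=r^q/q$ on $\mathbb R^n$ with $2-n<q\le2$, read as $\log r$ when $q=0$.

An *equilibrium* is a bounded, compactly supported probability density $\rho$ with $\nabla K*\rho=0$ on $\operatorname{supp}\rho$. Its support need not be connected or regular, and $K*\rho$ may take different values on different components.

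### Previous results

**Hyperbolic space.** Fetecau and Park [FP, §3.1] proved that, for monotone $F$, an equilibrium is radial and monotone *provided its support is a geodesic ball*. Their proof uses the equation $\rho=F*\rho$ on the whole ball. They identified the minimizer for $F=\cosh r$ by convexity, but could not do so for $F\equiv1$. The uniform ball for constant $F$ was found by Fetecau and Zhang [FZ], who conjectured that it is a global attractor; see also [FP, §5].

**Euclidean space.**

- For power laws, Fetecau and Huang [FH] proved existence, uniqueness and symmetry among equilibria whose support is a ball. They conjectured that these are global attractors. This is known for $q=2$ [BLL], and radial data are treated in [Y].
- Shu and Tadmor [ST] proved uniqueness of equilibria when $|F-1|\le\varepsilon(n)$ is small.
- The power-law minimizer is unique for $2\le q\le4$ by convexity [L, CS]. Shu [S] extended this to $q$ slightly below $2$ and slightly above $4$.

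These are the strongest results I know of.

### New results

Let $\Lambda\in[0,\infty]$ be the norm of $\phi\mapsto F*\phi$ on $L^2(M)$. On $\mathbb R^n$ it equals $\int F$. On $\mathbb H^n$ it equals $\int F\varphi_0$, where $\varphi_0$ is the ground spherical function, by Herz's formula (which we do not use). In both main examples $\Lambda=\infty$.

**Theorem 1.** *Assume (H). An equilibrium exists if and only if $\Lambda>1$. It is unique up to isometry. Its support is a closed ball $\overline B_R(p)$, on which it is continuous, positive, radial and nonincreasing.*

Denote the equilibrium centred at $p$ by $\rho^*_p$.

**Theorem 2.** *If $\Lambda>1$, the minimizers of $E$ among all probability measures on $M$ are exactly the $\rho_p^*$.*

In particular, the uniform ball is the unique minimizer for $A_c$. The Euclidean power-law minimizer is unique throughout the range $2-n<q\le2$.

A *solution* of (1) means a weakly continuous distributional solution $(\rho_t)_{t\ge0}$ consisting of probability densities that are bounded and compactly supported, uniformly on finite time intervals. Let $d_{BL}$ be the bounded Lipschitz distance.

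**Theorem 3.** *Assume (H), and let $\rho_t$ be any solution.*

*(a) If $\liminf_{r\to\infty}K'(r)>0$, then $\Lambda>1$ and $\inf_p d_{BL}(\rho_t,\rho_p^*)\to0$. If moreover $M=\mathbb R^n$ and $K(r)/r\to\infty$, then $d_{BL}(\rho_t,\rho^*_p)\to0$, where $p$ is the centre of mass of $\rho_0$.*

*(b) Let $M=\mathbb H^n$, $F\equiv\beta>0$ and $\beta|B_R|=1$. There are $c=c(n,\beta)>0$, a point $p$ and a constant $C$ such that*

$$\|\rho_t-\beta1_{B_R(p)}\|_{L^1}\le Ce^{-ct},\qquad \operatorname{supp}\rho_t\subset \overline B_{R+Ce^{-ct}}(p).$$

Part (b) proves the Fetecau–Zhang conjecture in every dimension. Part (a) proves the Fetecau–Huang conjecture for $1<q<2$, in the sense of weak convergence. We do not treat increasing $F$, or the power-law dynamics for $q<1$.

### Method

An equilibrium potential solves a nonlocal version of the free boundary problem $\Delta u=f1_{\{\nabla u\ne0\}}$ studied by Caffarelli and Salazar [CaS]. This problem has no comparison principle. The main new step is to replace the reflection of $u$ by the maximum of a family of reflections (Lemma 5). This lets us move planes without any regularity of the free boundary.

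We also use Caffarelli's nondegeneracy argument, a small-volume argument in the spirit of Berestycki–Nirenberg and Chen–Li–Ou, the eigenvalue construction of [FH], and the comparison with a circumscribed ball from [BLL, ST].

## 2. Preliminaries

Split $F=F_1+F_2$ into nonnegative parts with $\int_MF_1\le\frac12$ and $F_2\le C_F$. For a probability density $\rho$,

$$\rho\le F*\rho\quad\Longrightarrow\quad\rho\le2C_F. \tag{2}$$

Indeed, iteration gives $\rho\le (F_1*)^k\rho+2C_F$, and the first term tends to $0$ in $L^1$.

Until the end of Section 3, fix an equilibrium $\rho$ and put

$$S=\operatorname{supp}\rho,\qquad u=K*\rho,\qquad f=F*\rho .$$

The function $f$ is continuous and $\Delta u=f-\rho$. Hence $u\in W^{2,p}_{\rm loc}\cap C^1$ for all $p<\infty$. Since $\nabla u=0$ on $S$, we have $\nabla^2u=0$ a.e. on $S$. After changing $\rho$ on a null set,

$$\rho=f1_S,\qquad\Delta u=f1_{M\setminus S}\ge0. \tag{3}$$

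In particular $F>0$ on some interval $(0,r_1)$, and so $f>0$ near $S$.

**Lemma 4.** *(i) $|\partial S|=0$, and $S=\overline{\operatorname{int}S}$.*

*(ii) There is $r_0$ with $m(r_0)>1$, so that $K'>0$ on $[r_0,\infty)$. Moreover $u<K(\infty)=\lim_{x\to\infty}u(x)$ everywhere.*

*Proof.* (i) Let $x\in\partial S$, and let $y\notin S$ be close to $x$. For small $r$ and a fixed small $\kappa>0$, the function $u-\kappa d(\cdot,y)^2$ is strictly subharmonic in $B_r(y)\setminus S$. Its gradient does not vanish on $S$. Its maximum over $\overline B_r(y)$ is therefore attained on the boundary. Letting $y\to x$ gives

$$\max_{\overline B_r(x)}u\ge u(x)+\kappa r^2.$$

But at a.e. point of $S$, the function $u$ is twice differentiable with zero gradient and Hessian. Hence $|\partial S|=0$. The second assertion follows because $S$ is the support of a density.

(ii) We have $m(\infty)=\int_Mf>\int_Sf=1$. So $K$ is eventually strictly increasing, and $u$ tends to $K(\infty)\in(-\infty,\infty]$ strictly from below. The maximum principle gives $u<K(\infty)$ everywhere. ∎

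**Reflections.** Use coordinates $x=(s,z)\in\mathbb R\times\mathbb R^{n-1}$, with arbitrary origin and axis direction. On $\mathbb R^n$ they are Cartesian. On $\mathbb H^n$ they describe the point

$$\big(\sqrt{1+|z|^2}\cosh s,\ \sqrt{1+|z|^2}\sinh s,\ z\big)$$

of the hyperboloid, as in [FP]. Translations in $s$ and the reflections $x^a=(2a-s,z)$ are isometries. Put

$$H_a=\{s>a\},\qquad \eta_a(x)=\rho(x^a)-\rho(x),\qquad w_a(x)=u(x)-u(x^a).$$

On $\mathbb H^n$ let $\chi(r)=\cosh r$ and $\ell_a=\sqrt{1+|z|^2}\sinh(s-a)$. On $\mathbb R^n$ let $\chi(r)=r^2/2$ and $\ell_a=s-a$. For $x,y\in H_a$,

$$\chi(d(x,y^a))-\chi(d(x,y))=2\ell_a(x)\ell_a(y)>0. \tag{4}$$

Reflecting the part of each integral outside $H_a$ gives, for $x\in H_a$,

$$f(x^a)-f(x)=\int_{H_a}\big[F(d(x,y))-F(d(x,y^a))\big]\eta_a(y)\,dy, \tag{5}$$

$$w_a(x)=\int_{H_a}\big[K(d(x,y^a))-K(d(x,y))\big]\eta_a(y)\,dy. \tag{6}$$

The bracket in (5) lies between $0$ and $F(d(x,y))$.

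## 3. Moving planes with a running maximum

For $x=(s,z)\in\overline H_a$, define

$$I_a(x)=\{x^b:a\le b\le s\}=[2a-s,s]\times\{z\},$$

$$v_a(x)=\max_{I_a(x)}u-u(x),\qquad g_a(x)=f(x)-\min_{I_a(x)}f,\qquad D_a=\{v_a>0\}.$$

Both $v_a$ and $g_a$ are continuous and nonnegative. The function $v_a$ is locally Lipschitz and vanishes on $\partial H_a$. Thus $D_a$ is an open subset of $H_a$.

**Lemma 5.** *We have $\Delta v_a\ge\rho-g_a$ in $D_a$, in the sense of distributions. If $D_a$ is bounded, then*

$$\int_{D_a}\rho\le\int_{D_a}g_a. \tag{7}$$

*Proof.* Put $U=u+v_a$. We must show $\Delta U\ge f-g_a$ in $D_a$. The right side is continuous, so it suffices to prove this in the viscosity sense. For a constant right side, that is the usual characterization of subharmonicity, and the general case follows by a partition of unity.

Let $\phi$ be smooth, and let $x_0$ be the unique maximum point of $U-\phi$ on a closed ball $N\subset D_a$ centred at $x_0$. For $\varepsilon>0$, choose $(x_\varepsilon,y_\varepsilon)$ maximizing

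$$u(y)+\varepsilon s(y)-\phi(x)\qquad\text{over }x\in N,\ y\in I_a(x).$$

As $\varepsilon\to0$, we have $x_\varepsilon\to x_0$ and $u(y_\varepsilon)\to U(x_0)>u(x_0)$. Hence $y_\varepsilon\ne x_\varepsilon$ for small $\varepsilon$.

We may therefore increase $s(y_\varepsilon)$ without leaving $I_a(x_\varepsilon)$. This gives $\partial_su(y_\varepsilon)\le-\varepsilon$, and so $y_\varepsilon\notin S$.

Write $y_\varepsilon=x_\varepsilon^b$ with $a\le b<s(x_\varepsilon)$. The function $x\mapsto u(x^b)+\varepsilon s(x^b)-\phi(x)$ has a local maximum at $x_\varepsilon$. By (3), its Laplacian near $x_\varepsilon$ is the continuous function $f(x^b)-\varepsilon\Delta s-\Delta\phi$. This must be nonpositive at $x_\varepsilon$. Letting $\varepsilon\to0$ gives $\Delta\phi(x_0)\ge\min_{I_a(x_0)}f$, as required.

For (7), test with $\zeta=\min\{1,(v_a/\varepsilon-1)_+\}$, which is Lipschitz and compactly supported in $D_a$. Then

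$$\int(\rho-g_a)\zeta\le-\int\nabla v_a\cdot\nabla\zeta\le0.$$

Let $\varepsilon\to0$. ∎

The next lemma converts information on $v_a$ into information on $\rho$. Put

$$e_a=1_{S\cap H_a}\,(\rho1_{D_a}+g_a).$$

**Lemma 6.** *(i) Suppose $v_a=0$ on an open ball $N\subset S\cap H_a$. Then $u$ is constant and $\rho=f$ on the open set $N'=\bigcup_{x\in N}I_a(x)$.*

*(ii) For every $b\ge a$, we have $-\eta_b\le e_a$ a.e. in $H_b$.*

*(iii) We have $g_a\le F*e_a$ in $H_a$.*

*Proof.* (i) The function $u$ equals a constant $c$ on $N$, and $u\le c$ on the connected open set $N'\supset N$. Since $u$ is subharmonic, $u\equiv c$ on $N'$. By (3) and continuity, $f=0$ on $N'\setminus S$. Thus $\rho=f$ on $N'$.

(ii) We show that, for a.e. $x\in H_a$,

$$\rho(x)-\rho(y)\le e_a(x)\quad\text{for all }y\in I_a(x).$$

This is trivial if $x\notin S$, or $x\in D_a$, or $g_a(x)=f(x)$. In the remaining case, discarding a null set, we may assume that $x\in\operatorname{int}S$ and that $D_a$ has density zero at $x$.

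Near $x$, Lemma 5 gives $\Delta v_a\ge f-g_a\ge c>0$ in $D_a$. As $v_a$ is continuous and nonnegative, it is subharmonic in a neighbourhood of $x$. For small $r$, the mean value inequality yields

$$\sup_{B_r(x)}v_a\le\frac{|D_a\cap B_{2r}(x)|}{|B_r|}\sup_{B_{2r}(x)}v_a\le\tfrac18\sup_{B_{2r}(x)}v_a .$$

Hence $\sup_{B_r(x)}v_a=O(r^3)$.

Suppose $x\in\overline{D_a}$, and take $y\in D_a$ near $x$. For a fixed small $\kappa>0$, the function $v_a-\kappa d(\cdot,y)^2$ is subharmonic in $D_a\cap B_r(y)$. It is positive at $y$ and nonpositive on $\partial D_a$. Thus $\sup_{B_r(y)}v_a\ge\kappa r^2$. Letting $y\to x$ contradicts the $O(r^3)$ bound.

Therefore $v_a=0$ near $x$. By (i), $\rho(x)-\rho(y)=f(x)-f(y)\le g_a(x)$ for all $y\in I_a(x)$.

(iii) By (5) and (ii), $f(x)-f(x^b)\le F*e_a(x)$ whenever $a\le b<s(x)$. ∎

Now define

$$a_0=\inf\{a:\ \eta_b\ge0\text{ a.e. in }H_b\text{ for all }b\ge a\}.$$

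This number is finite because $S$ is compact. By continuity of translations in $L^1$, we have $\eta_{a_0}\ge0$ a.e. in $H:=H_{a_0}$. By (5), $g_{a_0}=0$.

**Proposition 7.** *$\eta_{a_0}=0$ almost everywhere.*

*Proof.* Suppose not. We show that the plane can be moved beyond $a_0$.

**Step 1. There are $\delta>0$ and a ball $B$ such that $D_a\subset B$ for $a\ge a_0-\delta$, and $w_{a_0}>0$ in $H\setminus B$.**

For the first assertion we need $w_b\ge0$ in $H_b\setminus B$ for all $b\ge a_0-\delta$. Fix $b_1>a_0$ with $S\subset\{s<b_1\}$.

First let $b\ge b_1$ and $x\in H_b$. Then $d(x,y)\ge d(x^b,y)$ for all $y\in S$. If $d(x^b,S)\ge r_0$, this gives $w_b(x)\ge0$. Otherwise $x^b$ lies in a fixed compact set, and Lemma 4(ii) gives $w_b(x)>0$ for $x$ outside a fixed ball.

Next let $a_0-1\le b\le b_1$. Choose a ball $B_L(o)$ containing $S$ and all the corresponding reflections of $S$. Put $Q=K'/\chi'$. Since $m$ is nondecreasing, $m(r)/|B_r|$ is nonincreasing and $m(r_0)>1$, we have

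$$Q(r')\le CQ(r)\qquad(r,r'\ge r_0,\ |r-r'|\le L).$$

For $x\in H_b$ with $r=d(x,o)\ge r_0+L$, equations (4), (6) and the mean value theorem give

$$w_b(x)\ge2\ell_b(x)Q(r)\Big[C^{-1}\int_{H_b}\ell_b\,\eta_b^+-C\int_{H_b}\ell_b\,\eta_b^-\Big].$$

The bracket is continuous in $b$, nonnegative for $b\ge a_0$, and positive at $b=a_0$. This proves Step 1.

**Step 2. $v_{a_0}=0$, and $w_{a_0}>0$ in $H\setminus S$.**

Since $g_{a_0}=0$, Lemma 5 shows that $v_{a_0}$ is subharmonic in the bounded set $D_{a_0}$. It vanishes on the boundary of that set, so $v_{a_0}=0$. Lemma 6(i) and $g_{a_0}=0$ now give

$$I_{a_0}(x)\subset\operatorname{int}S\ \ (x\in H\cap\operatorname{int}S),\qquad I_{a_0}(x)\subset S\ \ (x\in H\cap S), \tag{8}$$

the second inclusion by taking closures. Hence every point of $H\setminus S$ can be joined to $H_{b_1}$ within $H\setminus S$ by increasing $s$. So $H\setminus S$ is connected.

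From $v_{a_0}=g_{a_0}=0$ we get $\partial_su\ge0$ and, distributionally, $\partial_sf\le0$ in $H$. As $\partial_s$ commutes with $\Delta$, the continuous function $\partial_su$ is superharmonic in $H\setminus S$. It is not identically zero, by Lemma 4(ii). Thus $\partial_su>0$ in $H\setminus S$.

We know that $w_{a_0}\ge0$ in $H$. Suppose it vanishes at some $x\in H\setminus S$. Then $\nabla w_{a_0}(x)=0$, so $\nabla u(x^{a_0})\ne0$ and $x^{a_0}\notin S$. For $y$ near $x$ we therefore have

$$\Delta w_{a_0}(y)=f(y)-f(y^{a_0})\le0.$$

So $w_{a_0}$ vanishes near $x$. By connectedness it vanishes on all of $H\setminus S$, contrary to Step 1.

**Step 3. $|D_a|\to0$ as $a\uparrow a_0$.**

Let $x\in H\setminus\partial S$. Then $u\le u(x)$ on $I_{a_0}(x)$. The same inequality holds near the endpoint $x^{a_0}$: use Step 2 if $x\notin S$, and (8) if $x\in\operatorname{int}S$. Thus $x\notin D_a$ for $a$ close to $a_0$. This is also true when $s(x)<a_0$. Step 3 follows from Lemma 4(i), Step 1 and dominated convergence.

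**Step 4. The operators $P_a\phi=1_{H_a}F*\phi$ on $L^1(S)$ satisfy $\sum_{j\ge0}\|P_a^j\|\le C$ for $a$ near $a_0$.**

Since $F$ is locally integrable, these positive operators are compact and norm-continuous in $a$. It therefore suffices to show that $P_{a_0}$ has spectral radius less than $1$.

Otherwise, the Krein–Rutman theorem gives $\phi\ge0$, $\phi\neq0$, with $P_{a_0}\phi=\lambda\phi$ and $\lambda\ge1$. Integrating against $f$,

$$\lambda\int\phi f=\int\phi\,F*(\rho1_H)=\int\phi f-\int\phi\,F*(\rho1_{M\setminus H}).$$

So the continuous function $F*(\rho1_{M\setminus H})$ vanishes on $\operatorname{supp}\phi$.

By the eigenvalue equation, $\operatorname{supp}\phi$ meets $H$ and contains every point of $S\cap H$ at distance less than $r_1$ from it. Following a segment in (8), we find a point $x'\in\operatorname{supp}\phi\cap\partial H$. But $\eta_{a_0}\ge0$ implies

$$F*(\rho1_{M\setminus H})(x')\ge\tfrac12f(x')>0,$$

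a contradiction.

**Step 5. Conclusion.**

Lemma 6(iii) gives $e_a\le\rho1_{D_a}+P_ae_a$. Using in turn Step 4, (7) and Lemma 6(iii),

$$\|e_a\|_1\le C\int_{D_a}\rho\le C\int_{D_a}g_a\le C\|e_a\|_1\sup_y\int_{D_a}F(d(x,y))\,dx .$$

The supremum is at most $m(r)+F(r)|D_a|$ for every $r>0$. By Step 3 it tends to zero as $a\uparrow a_0$. Hence $e_a=0$ for some $a<a_0$. By Lemma 6(ii), $\eta_b\ge0$ in $H_b$ for all $b\ge a$. This contradicts the definition of $a_0$. ∎

## 4. Proof of Theorem 1

**Symmetry.** Let $\rho$ be an equilibrium. Let $p$ be the unique minimum point of the proper, strictly convex function $\chi*\rho$. Choose coordinates with origin $p$ and any axis direction.

By Proposition 7, the reflection in $\{s=a_0\}$ preserves $\rho$. It therefore fixes $p$, so $a_0=0$. Thus $\rho$ is invariant under all reflections fixing $p$, and is radial. Since $g_0=0$, the function $f$ is radially nonincreasing.

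Let $R=\max_Sd(p,\cdot)$. Then $\nabla u=0$ on $\partial B_R(p)$. By (3) and the divergence theorem, $f=0$ on $B_R(p)\setminus S$. So $S\cap B_R(p)=\{f>0\}\cap B_R(p)$ is both open and closed in $B_R(p)$. Hence $S=\overline B_R(p)$.

**Uniqueness.** Let $\rho_i=f_i1_{\overline B_{R_i}}$, $i=1,2$, be concentric equilibria. The identity $\int\rho_1f_2=\int\rho_2f_1$ reads

$$\int_{B_{R_1}}f_1f_2=\int_{B_{R_2}}f_1f_2.$$

Since $f_1f_2>0$ near the smaller closed ball, $R_1=R_2=:R$.

Put $t=\min_{\overline B_R}f_1/f_2$ and $\phi=\rho_1-t\rho_2\ge0$. Then $\phi=F*\phi$ on $\overline B_R$. So the nonempty zero set of $\phi$ is open and closed in $\overline B_R$. Thus $\phi=0$, and comparing masses gives $t=1$.

**Existence.** If $\rho$ is an equilibrium, then $\|F*\rho\|_2>\|f1_S\|_2=\|\rho\|_2$. Hence $\Lambda>1$.

Conversely, let $\lambda(R)$ be the norm of $\phi\mapsto1_{B_R}F*(1_{B_R}\phi)$ on $L^2$. These operators are self-adjoint, compact and norm-continuous in $R$. Also $\lambda(0+)=0$ and $\lambda(\infty)=\Lambda$. If $\Lambda>1$, choose $R$ with $\lambda(R)=1$.

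Since the kernel is nonnegative, there is a nonnegative eigenfunction with eigenvalue $1$. Averaging over rotations and normalizing gives a radial probability density with $\rho=1_{B_R}F*\rho$. It is bounded by (2). The function $K*\rho$ is radial and harmonic in $B_R$, hence constant there. So $\rho$ is an equilibrium. ∎

## 5. Proof of Theorem 2

By Theorem 1 and Lemma 4, $m(\infty)>1$. Thus $K$, with $K(0)=+\infty$, is lower semicontinuous and bounded below. The next lemma is close to the Euclidean regularity results of [CDM].

**Lemma 8.** *A minimizer $\mu$ with $c:=2E[\mu]<K(\infty)$ is an equilibrium.*

*Proof.* Let $u=K*\mu$. Comparing $\mu$ with $(1-t)\mu+t\nu$ gives $\int u\,d\nu\ge c$ for every probability measure $\nu$ of finite energy. Hence $u\ge c$ a.e. and $u=c$ $\mu$-a.e. By lower semicontinuity, $u\le c$ on $\operatorname{supp}\mu$. Fatou's lemma gives $\liminf_{x\to\infty}u\ge K(\infty)>c$, so the support is compact.

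Let $x\in\operatorname{supp}\mu$. Since $A=o(G)$ at $0$, both $G*\mu(x)$ and $A*\mu(x)$ are finite. Put $\nu=(F*\mu)\,dx$. The formula for spherical means gives, for a.e. $r$,

$$0\le\frac1{\sigma(r)}\int_{\partial B_r(x)}u-u(x)=\int_0^r\frac{\nu(B_t(x))-\mu(B_t(x))}{\sigma(t)}\,dt .$$

So $\mu(B_t(x))\le\nu(B_t(x))$ along a sequence $t\to0$. Besicovitch's differentiation theorem gives $\mu\le\nu$.

By (2), $\mu$ has a bounded density. Hence $u\in C^1$. Since $u$ attains its minimum at every point of the support, $\nabla u=0$ there. ∎

For $0<\varepsilon\le1$, let $K_\varepsilon(r)=K(r)+\varepsilon\int_0^r|B_t|\sigma(t)^{-1}dt$, with energy $E_\varepsilon$. This kernel corresponds to $F+\varepsilon$ and tends to infinity.

For each term $\mu_k$ of a minimizing sequence, choose a point where $K_\varepsilon*\mu_k\le2E_\varepsilon[\mu_k]$, and move it to a fixed point $o$. The resulting sequence is tight, so a minimizer exists by lower semicontinuity. By Lemma 8 and Theorem 1, we may take it to be a radial equilibrium $\rho_\varepsilon$ supported on $\overline B_{R_\varepsilon}(o)$.

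Let $\rho^*=\rho_o^*$ have radius $R$. Then $R_\varepsilon<R$, since otherwise

$$\int\rho^*\rho_\varepsilon=\int\rho^*(F*\rho_\varepsilon+\varepsilon)=\int\rho_\varepsilon\,F*\rho^*+\varepsilon>\int\rho_\varepsilon\rho^* .$$

The $\rho_\varepsilon$ are uniformly bounded, by (2) applied to $F+1$. Along a sequence $\varepsilon\to0$ they converge weak-$*$, and their potentials converge in $C^1_{\rm loc}$. The limit is an equilibrium for $K$ centred at $o$, hence equals $\rho^*$. For compactly supported $\mu$,

$$E[\mu]=\lim E_\varepsilon[\mu]\ge\lim E_\varepsilon[\rho_\varepsilon]=E[\rho^*].$$

Truncation and monotone convergence extend this to all $\mu$. So $\rho^*$ is a minimizer.

Finally, $2E[\rho^*]<K(\infty)$ by Lemma 4(ii). Lemma 8 and Theorem 1 therefore identify every minimizer. ∎

## 6. Proof of Theorem 3

Let $u_t=K*\rho_t$ and $f_t=F*\rho_t$. The velocity $-\nabla u_t$ is continuous. In space it is locally log-Lipschitz and in $W^{1,p}_{\rm loc}$, with divergence $\rho_t-f_t$.

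We use two standard facts about bounded solutions of the continuity equation with such a velocity. They are transported by its unique flow, by the superposition principle [AGS, §8.2]. They also obey the chain rule, that is, they are renormalized [DL].

The first fact gives

$$\frac d{dt}E[\rho_t]=-\int|\nabla u_t|^2\rho_t. \tag{9}$$

The second gives $\frac d{dt}\int(\rho_t-k)_+=\int_{\{\rho_t>k\}}\big(k(f_t-\rho_t)-\dot k\big)$ for smooth $k(t)>0$. Therefore

$$\rho_0\le k(0),\quad\dot k\ge k(\sup f_t-k)\quad\Longrightarrow\quad\rho_t\le k(t). \tag{10}$$

If $N$ is the supremum of $\rho$ on a finite time interval, then $f_t\le N/2+C_F$ there. By (10), $N\le\max\{\|\rho_0\|_\infty,N/2+C_F\}$. Hence $\rho_t\le\max\{\|\rho_0\|_\infty,2C_F\}$ for all $t$.

### Part (a)

Fix $r_0$ with $K'>0$ on $[r_0,\infty)$. The kernel $K$ is bounded below and grows at least linearly. Moreover $K'=o(K)$ at infinity. On $\mathbb H^n$ this holds because $K'$ is bounded there. On $\mathbb R^n$ it holds because $A'(r)/r$ is nonincreasing, so that $rA'(r)\le CA(r)$ for large $r$.

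By (9), the dissipation is integrable in time. Consequently

$$\sup_{0\le\tau\le1}d_{BL}(\rho_t,\rho_{t+\tau})\to0. \tag{11}$$

Take any $t_k\to\infty$, and choose $t_k'\in[t_k,t_k+1]$ along which the dissipation tends to zero. After applying isometries, we may assume $K*\rho_{t_k'}(o)\le2E[\rho_0]$. A subsequence then converges weakly to a bounded probability density $\bar\rho$ with $K*\bar\rho(o)<\infty$.

The $L^\infty$ bound and $K'=o(K)$ imply that $\nabla u_{t'_k}\to\nabla K*\bar\rho$ locally uniformly. Thus $\nabla K*\bar\rho=0$ on $\operatorname{supp}\bar\rho$.

To see that this support is compact, consider the radial derivative

$$\partial_rK*\bar\rho(x)=\int K'(d(x,y))\cos\angle oxy\;\bar\rho(y)\,dy$$

as $x\to\infty$. Split the integral into three parts.

- The part with $d(x,y)<r_0$ tends to zero, since $\bar\rho\in L^1\cap L^\infty$.
- Where $d(x,y)\geq r_0$ and the angle is obtuse, we have $d(o,y)\ge\max\{d(o,x),d(x,y)\}$. This part tends to zero because $K*\bar\rho(o)<\infty$.
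- On the rest the integrand is nonnegative, and the angle tends to zero for fixed $y$.

Fatou's lemma gives $\liminf\partial_rK*\bar\rho>0$. So $\bar\rho$ is an equilibrium, and Theorem 1 and (11) prove the first assertion.

If $M=\mathbb R^n$ and $K(r)/r\to\infty$, the first moments in this argument are uniformly integrable, so the centres of mass converge too. The centre of mass of $\rho_t$ is conserved, which gives the second assertion.

### Part (b)

Replace $\rho_t$ by $\beta^{-1}\rho_{t/\beta}$. The new solution has mass $|B_R|$, and $f_t\equiv1$. Normalize $A(0)=0$, and note that $|B_R|A'(r)=|B_r|/\sigma(r)$. By (10),

$$\rho_0\le1+\delta\quad\Longrightarrow\quad\rho_t\le1+\delta e^{-t}. \tag{12}$$

Since $|K'|\le C(1+r^{1-n})$, we also have

$$\|\nabla K*\nu\|_\infty\le C\big(\|\nu\|_1+\|\nu\|_1^{1/n}\|\nu\|_\infty^{1-1/n}\big). \tag{13}$$

Call $\rho$ *$\delta$-close to $p$* if $\rho\le1+\delta$ and $\operatorname{supp}\rho\subset\overline B_{R+\delta}(p)$. For $\delta\le1$, equality of masses then gives $\|\rho-1_{B_R(p)}\|_1\le C\delta$.

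**Step 1. For each $\delta>0$, some $\rho_t$ is $\delta$-close to some point.**

By (a) and (11), there are points $p_j$ with $d_{BL}(\rho_t,1_{B_R(p_j)})\to0$ uniformly for $t\in[j,j+1]$. In particular $d(p_j,p_{j+1})\to0$. By (12) the convergence holds in $L^1$. By (13), $\nabla u_t-\nabla K*1_{B_R(p_j)}\to0$ uniformly.

The radial derivative of $K*1_{B_R}$ is $(|B_r|-|B_R|)_+/\sigma(r)$. It is at least some $2c_\delta>0$ for $r\ge R+\delta/2$. Following trajectories, the radius $R_j$ of $\operatorname{supp}\rho_j$ about $p_j$ satisfies

$$R_{j+1}\le\max\{R+\delta/2,\ R_j-c_\delta\}+o(1).$$

Together with (12), this proves Step 1.

**Step 2. Harmonic modes.**

Use polar coordinates $(r,\omega)$ about a point $o$. Let $Y_{lj}$, $l\ge1$, be real spherical harmonics, orthonormal for the uniform probability measure. Let $h_{lj}=\psi_l(r)Y_{lj}(\omega)$ be their Poisson integrals on $\mathbb H^n$. Then $\psi_l,\psi_l'>0$ on $(0,\infty)$, $\psi_l(\infty)=1$, and

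$$(\sigma\psi_l')'=l(l+n-2)\,\sigma\psi_l/\sinh^2r .$$

For $l\ge2$, the Wronskian shows that $\psi_l/\psi_1$ is strictly increasing, so $\psi_l<\psi_1$. Because the Poisson kernel is smooth, $\|h_{lj}\|_{C^1(B_{R+1})}$ decays faster than any power of $l$.

The function $A(d(x,y))-A(d(o,x))-A(d(o,y))$ is harmonic in each variable. It is invariant under simultaneous rotations and vanishes at $x=o$. Hence

$$A(d(x,y))=A(d(o,x))+A(d(o,y))-\sum_{l\ge1,\,j}c_l\,h_{lj}(x)h_{lj}(y). \tag{14}$$

We claim that $|c_l|\le c_1$. On $\partial B_r\times\partial B_r$, write $A(d(x,y))=\Phi(\omega\cdot\omega')$, where $\Phi'\le0$. The Funk–Hecke formula and one integration by parts give

$$c_l\psi_l(r)^2=\kappa_n\int_{-1}^1(-\Phi'(t))\,(1-t^2)^{(n-1)/2}\,\Pi_{l-1}(t)\,dt .$$

Here $\kappa_n>0$, and $\Pi_{l-1}$ is the Gegenbauer polynomial of index $n/2$ normalized by $\Pi_{l-1}(1)=1$. Since $|\Pi_{l-1}|\le1=\Pi_0$, letting $r\to\infty$ proves the claim.

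Let $\tau_R$ be surface measure on $\partial B_R$, and put $J_l(r)=\int_r^\infty(\sigma\psi_l^2)^{-1}$. Then

$$G*(Y_{lj}\tau_R)=\sigma(R)\psi_l(R)\,J_l(\max\{r,R\})\,h_{lj}.$$

Indeed, the right side is continuous, harmonic off the sphere and zero at infinity, and its radial derivative jumps by $-Y_{lj}$. Combining this with (14),

$$K*(\partial_rh_{lj}\,\tau_R)=\lambda_lh_{lj}\ \text{ on }\overline B_R,\qquad\lambda_l=\sigma(R)\psi_l(R)\psi_l'(R)\,(J_l(R)-c_l). \tag{15}$$

The function $K*1_{B_R}$ is constant in $B_R$. Differentiating along a translation through $o$ gives $K*(\omega_i\tau_R)=0$ there. Thus $\lambda_1=0$ and $c_1=J_1(R)>0$. For $l\ge2$ we have $J_l(R)>J_1(R)=c_1\ge c_l$. Therefore

$$\lambda_l>0\qquad(l\ge2).$$

**Step 3. Contraction.**

We claim that there are $T,\delta_0,C$, depending only on $n$ and $\beta$, with the following property. If $\rho_0$ is $\delta$-close to $p$ with $\delta\le\delta_0$, then there is a point $o$ such that:

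- $d(o,p)\le C\delta$;
- $\rho_t$ is $C\delta$-close to $o$ for $0\le t\le T$;
- $\rho_T$ is $\delta/2$-close to $o$.

*Choice of centre.* The inequality $(n-1)|B_r|<\sigma(r)\tanh r$ gives $A''>0$, and $A''(0)=\beta/n$. Hence $A*\rho_0$ is convex, and uniformly convex on bounded sets. Its gradient at $p$ is $O(\delta)$. So its minimum point $o$ satisfies $d(o,p)\le C\delta$.

Centre the coordinates at $o$, and put

$$\nu_t=\rho_t-1_{B_R},\qquad\mu_{lj}(t)=\int h_{lj}\rho_t=\int h_{lj}\nu_t.$$

We have $\nabla A*\rho_0(o)=0$, and $\nabla h_{lj}(o)=0$ for $l\ge2$. So (14) and $c_1>0$ give $\mu_{1j}(0)=0$.

*The radius.* Let $\xi(t)\ge0$ be the least number with $\operatorname{supp}\rho_t\subset\overline B_{R+\xi(t)}$. The function $\xi$ is Lipschitz, and $\xi(0)\le C\delta$. As long as $\xi\le1$,

$$\|\nu_t\|_1\le C(\xi+\delta e^{-t}),\qquad|\mu_{lj}|\le\|h_{lj}\|_{L^\infty(B_{R+1})}\|\nu_t\|_1. \tag{16}$$

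Let $r=R+\xi$ and $x\in\partial B_r$. Using (14) and $|B_R|A'(r)=-\partial_rG*1_{B_r}(x)$, we obtain

$$\partial_ru_t(x)=\int_{B_r}\frac{\cos\angle oxy}{\sigma(d(x,y))}\,(1-\rho_t(y))\,dy-\sum_{l,j}c_l\,\mu_{lj}\,\partial_rh_{lj}(x).$$

For $y\in B_r$, hyperbolic trigonometry gives $\cos\angle oxy\ge\tanh(d(x,y)/2)/\tanh r$. The kernel in the integral is therefore bounded below by a positive constant. Since $1+\delta e^{-t}-\rho_t\ge0$ and $\int_{B_r}(1-\rho_t)=|B_r|-|B_R|$, the integral is at least $2\gamma\xi-C\delta e^{-t}$ for some $\gamma>0$.

By (16) and the rapid decay of $h_{lj}$, we can fix $L$ so that the terms with $l>L$ contribute at most $\gamma(\xi+\delta e^{-t})$. Following an outermost trajectory gives, for a.e. $t$,

$$\dot\xi\le-\gamma\xi+C\delta e^{-t}+C\sum_{l\le L,\,j}|\mu_{lj}|. \tag{17}$$

Fix any $T$. By (16), (17) and Gronwall's inequality, $\xi+\|\nu_t\|_1\le C_T\delta$ on $[0,T]$ once $\delta$ is small enough.

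*The moments.* Let $h=h_{lj}$ with $l\le L$. In $B_R$ we have $\nabla u_t=\nabla K*\nu_t$. Green's formula therefore gives

$$\dot\mu_{lj}=-\int\rho_t\nabla h\cdot\nabla u_t=-\int\nu_t\,K*(\partial_rh\,\tau_R)-\int\nu_t\,\nabla h\cdot\nabla u_t .$$

On $\overline B_{R+C_T\delta}$, the function $K*(\partial_rh\,\tau_R)-\lambda_lh$ tends uniformly to zero as $\delta\to0$, by (15) and continuity. So does $\nabla u_t$, by (13). Hence

$$\dot\mu_{lj}=-\lambda_l\mu_{lj}+o(\delta),$$

uniformly on $[0,T]$ and uniformly in the solution.

Recall that $\mu_{1j}(0)=0$ and $|\mu_{lj}(0)|\le C\delta$. Solving for the moments and inserting them in (17) gives

$$\xi(T)\le Ce^{-c_0T}\delta+o(\delta),\qquad c_0=\tfrac12\min\{1,\gamma,\lambda_2,\dots,\lambda_L\}>0,$$

with $C$ independent of $T$. Choose $T\ge1$ with $Ce^{-c_0T}\le\frac14$, and then choose $\delta_0$ small. Together with (12), this proves the claim.

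**Step 4. Conclusion.**

Start at a time given by Step 1 with $\delta=\delta_0$, and iterate Step 3. The centre moves by at most $C2^{-k}\delta_0$ at the $k$-th iteration, so the centres converge to a point $p$. During the $k$-th time interval, the solution is $C2^{-k}\delta_0$-close to $p$. Undoing the rescaling proves (b), with $c=\beta(\log2)/T$. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[BLL] A. Bertozzi, T. Laurent, F. Léger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, *Math. Models Methods Appl. Sci.* 22 (2012).

[CaS] L. Caffarelli, J. Salazar, Solutions of fully nonlinear elliptic equations with patches of zero gradient: existence, regularity and convexity of level curves, *Trans. Amer. Math. Soc.* 354 (2002).

[CDM] J. A. Carrillo, M. G. Delgadino, A. Mellet, Regularity of local minimizers of the interaction energy via obstacle problems, arXiv:1406.4040.

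[CS] J. A. Carrillo, R. Shu, From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials, arXiv:2107.05079.

[DL] R. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[FH] R. C. Fetecau, Y. Huang, Equilibria of biological aggregations with nonlocal repulsive-attractive interactions, arXiv:1109.2864.

[FP] R. C. Fetecau, H. Park, Equilibria and energy minimizers for an interaction model on the hyperbolic space, arXiv:2206.00197.

[FZ] R. C. Fetecau, B. Zhang, Self-organization on Riemannian manifolds, arXiv:1802.06089.

[L] O. Lopes, Uniqueness and radial symmetry of minimizers for a nonlocal variational problem, *Commun. Pure Appl. Anal.* 18 (2019).

[S] R. Shu, Extended convexity and uniqueness of minimizers for interaction energies, arXiv:2503.09948.

[ST] R. Shu, E. Tadmor, Newtonian repulsion and radial confinement: convergence towards steady state, arXiv:2009.13063.

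[Y] Y. Yao, Asymptotic behavior for critical Patlak–Keller–Segel model and a repulsive-attractive aggregation equation, arXiv:1112.4617.
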